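\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newcommand{\sect}[1]{\bigbreak\noindent{\bf #1}. --- }
\newcommand{\stm}[2]{\medbreak\noindent{\sc #1}. --- {\itshape #2}\par\smallskip}
\newcommand{\rem}[1]{\medbreak\noindent{\it #1}. --- }
\newcommand{\fin}{\hfill$\square$\par\smallskip}
\newcommand{\F}{\mathbf F}\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}\newcommand{\N}{\mathbf N}
\newcommand{\Sym}{\mathfrak S}\newcommand{\pp}{\mathfrak p}
\newcommand{\M}{\mathcal M}\newcommand{\X}{\mathcal X}
\newcommand{\orb}[1]{\langle #1\rangle}
\newcommand{\ser}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\Cor}{Cor}
\renewcommand{\refname}{\centerline{\normalsize\sc Bibliography}}

\begin{document}

\centerline{\bf Serre's {\it ``formule de masse''}, group by group}
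\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract}. Let $F$ be a local field whose residue field has $q$ elements and characteristic $p$. We study the contribution of a transitive group $\Gamma\subset\Sym_n$ to Serre's mass formula in degree $n$. We compute it for every $\Gamma$ when $p^2\nmid n$, and for every primitive $\Gamma$ in every degree. We then determine how far such formulae can go. The contributions of all groups, in all degrees exactly divisible by $p^\nu$, are periodically rational functions of $q$ if and only if $p^\nu$ is $1$, $p$ or $4$. For every other $p^\nu$, the number of points on any closed subscheme of a split torus over $\F_p$ can be read off from the contribution of a single group. These results hold in characteristic $0$ and in characteristic $p$.

\sect{1. Introduction}
Throughout, $F$ is a local field with finite residue field $k$ of characteristic $p$, and $q=|k|$. We write $e$ for the valuation of $p$, which is $+\infty$ when $F=k\ser\pi$. To a totally ramified extension $E$ of degree $n$, in a fixed separable closure $\tilde F$ of $F$, one attaches the integer $c(E)$, the valuation of its discriminant minus $n-1$. Serre \cite{Se78} proved that $\sum_Eq^{-c(E)}=n$.

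By the {\it group\/} of $E$ we mean the group of its galoisian closure, as a permutation group on the $n$ embeddings of $E$. For a transitive $\Gamma\subset\Sym_n$, let $N_\Gamma(c)$ be the number of $E$ with group $\Gamma$ and $c(E)=c$, and put
$$\Phi_\Gamma(T)=\sum_cN_\Gamma(c)T^c,\qquad \M_\Gamma(F)=\Phi_\Gamma(q^{-1}).$$
Thus $\M_\Gamma(F)$ is the contribution of $\Gamma$ to the mass formula. Dalawat \cite{Da12} showed how to compute it for $n=p$, and his answers are rational functions of $q$. Congruence conditions on $q$ intervene already for tame extensions, so the right notion in general is the following. Let $F_f$ be the unramified extension of $F$ of degree $f$. A function of $f$, such as $\M_\Gamma(F_f)$, is {\it periodically rational\/} if, on each residue class modulo some integer, it is a rational function of $q^f$. Is the contribution of every group periodically rational? We answer this question for each power of $p$ dividing the degree (th.~15):

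{\it Fix $F$ and $\nu\ge0$. The contributions of all transitive groups, in all degrees exactly divisible by $p^\nu$, are periodically rational if and only if $p^\nu\in\{1,p,4\}$.}

Both directions come with more information. We give a closed formula for the part of $\Phi_\Gamma$ on which wild inertia is elementary abelian (th.~7). This part is the whole when $p^2\nmid n$ or when $\Gamma$ is primitive. If on the other hand $p^\nu\notin\{1,p,4\}$, then for every closed subscheme $\X$ of a split torus over $\F_p$ there is a group $\Gamma$, of degree $mp^\nu$ with $p\nmid m$, such that
$$|\X(k)|=\left\lfloor\frac{\M_\Gamma(F)}{Cq^a(q-1)^b}\right\rfloor$$
for all $F$ with $q\equiv1\pmod m$, where $C,a,b$ do not depend on $F$ (th.~14). As a consequence, the point-counting form of a question of Yasuda on wild quotient singularities has a negative answer (cor.~16).

Let us recall the earlier work beyond degree $p$. Primitive extensions were parametrised by Del Corso, Dvornicich and Monge \cite{DDM} in characteristic $0$, and by Dalawat \cite{Da16} in general. In characteristic $0$ they were counted by group in degree $p^2$ in \cite{DDM}, and in degree $p^l$ ($l$ prime) by Pati \cite{Pa}. Monnet \cite{Mo} counted the totally ramified quartic extensions of a $2$-adic field by group and discriminant. In characteristic $p$, Kl\"uners and M\"uller \cite{KM} obtained asymptotics for the groups coming from a cyclic extension of degree $p$ of a cyclic extension of degree prime to $p$. Tavernier and Yasuda \cite{TY} and Seguin \cite{Sg} gave exact counts for metacyclic groups, and Gundlach \cite{Gu} studied multivariate series for abelian groups. Gundlach and Seguin \cite{GS25,GS26} counted extensions with a $p$-group of class $2$ by their last break; in \cite{GS25} this is done by counting solutions of equations over $k$ furnished by Abrashkin's theory \cite{Ab}. We know of no earlier result covering all groups in all degrees with $p^2\nmid n$, or in all degrees $4m$ with $m$ odd, and of no earlier example of a contribution which is not periodically rational.

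Here is a sketch of the proofs. The formula of th.~7 extends the method of \cite{DD} and \cite{Da12}: elementary abelian wild inertia is governed by a filtered module which splits into its graded pieces. In degree $4m$ one must also lift pairs of quadratic characters to the dihedral group. The least break of a lift depends only on the breaks of the pair, and the obstruction leads to a Gauss sum which can be evaluated.

For the larger Heisenberg groups, the least break of a lift depends on cancellation in a difference of two products of Artin--Schreier polynomials. Over a tame cyclic extension of very large degree, prescribing the group of the galoisian closure prescribes which monomials occur in these polynomials. The extensions of least discriminant then correspond to pairs of polynomials with given supports whose product has a given support, and such conditions can encode arbitrary equations. All breaks of these extensions are $<1$, so their number is the same in both characteristics.

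\sect{2. Contents}
\S3 contains the encoding of equations, which is pure algebra. In \S4 we fix notation and compute two conductors. The filtered module is treated in \S5 and applied in \S6 to obtain the closed formula. Degrees $4m$ over dyadic fields occupy \S7. The groups attached to $\X$ are constructed in \S8, which does not use \S\S5--7. The conclusions are drawn in \S9.

\sect{3. Polynomials and their supports}
The {\it support\/} of a polynomial, or of a vector, is the set of indices of its non-zero coefficients. Given finite sets $A,B\subset\Z$, call an element of $A+B$ {\it multiple\/} if it can be written $a+b$ ($a\in A$, $b\in B$) in at least two ways, and {\it simple\/} otherwise. The following lemma is in the spirit of Mn\"ev's universality theorem \cite{Mn}.

\stm{Lemma 1}{Let $\X$ be a closed subscheme of a split torus over $\F_p$. There exist an integer $b\ge0$ and finite sets $A,B\subset\N$, each containing $0$ and some other element, with the following property. For every finite field $k$ of characteristic $p$, with $q$ elements, there are exactly $(q-1)^b|\X(k)|$ pairs $U,W\in k[T]$, of supports $A$ and $B$, such that no multiple element of $A+B$ lies in the support of $UW$.}

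Write the equations of $\X$ as sums of monomials with coefficient $1$, repeating monomials as needed. Adding $p$ copies of a monomial changes nothing, so we may assume that each sum has at least two terms. Introduce new coordinates for copies of the variables, for partial products, and for each occurrence of a monomial. Then $\X$ is defined, in invertible coordinates $\xi_0=1,\xi_1,\dots,\xi_s$ ($s\ge1$), by equations of the three types
$$\xi_\alpha=\xi_\beta,\qquad \xi_\alpha\xi_\beta=\xi_\gamma\xi_0,\qquad \sum_{l\in S}\xi_l=0\quad(0\notin S,\ |S|\ge2),$$
the indices in any one equation being distinct.

Consider unknown vectors in $k^{s+1}$: two vectors $w,w'$ of full support, and two vectors $w_S,w'_S$ of support $S$ for each $S\subset\{0,\dots,s\}$ with $|S|\ge2$. Put $\xi_l=w_lw'_0/w_0w'_l$. Form the lists $(w,w_S)$ and $(w',w'_S)$ for each $S$. Form also one list for each equation, namely
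$$(w_{\{\alpha,\beta\}},w'_{\{\alpha,\beta\}}),\qquad
(w_{\{\alpha,\gamma\}},w'_{\{\gamma,\beta\}},w_{\{\beta,0\}},w'_{\{0,\alpha\}}),\qquad
(w_S,\ (w'_{\{0,l\}})_{l\in S}),$$
according to its type. For each list, we ask for a linear combination of its members, with all coefficients non-zero, which vanishes at every coordinate lying in the support of at least two members.

For the lists $(w,w_S)$ and $(w',w'_S)$, such a combination exists precisely when $w_S$ and $w'_S$ are proportional on $S$ to $w$ and $w'$. Granting this, rescale so that $w'=(1,\dots,1)$ and $w=(\xi_0,\dots,\xi_s)$, and so that $w_S,w'_S$ are their restrictions. In the three remaining types of list the coefficients must then be proportional to
$$(1,-\xi_\alpha),\qquad(1,-\xi_\gamma,\xi_\gamma/\xi_\beta,-\xi_\gamma\xi_0/\xi_\beta),\qquad(1,(-\xi_l)_{l\in S}),$$
and the one remaining coordinate gives exactly the corresponding equation. In every list the combination is unique up to a scalar. So the number of choices of all the vectors and all the coefficients is $(q-1)^b|\X(k)|$, with $b$ independent of $k$.

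Now number the lists by $i$ and the vectors by $j$. Let $u_{ij}$ be the coefficients and $w_{jl}$ the coordinates. Choose pairwise distinct powers of $3$, denoted $\alpha_i,\beta_j,\gamma_l$, and put
$$U=\sum u_{ij}T^{\alpha_i-\beta_j},\qquad W=\sum w_{jl}T^{\beta_j-\gamma_l}.$$
By uniqueness of expansions in base $3$ with digits $0,\pm1$, the integer $\alpha_i-\beta_j+\beta_{j'}-\gamma_l$ determines $i$ and $l$, and also $j$ and $j'$ unless $j=j'$. The multiple exponents are therefore the $\alpha_i-\gamma_l$ such that $l$ lies in at least two supports of the list $i$. The coefficient of such an exponent in $UW$ is $\sum_ju_{ij}w_{jl}$. It remains to translate both supports so that they begin at $0$.\fin

\sect{4. Local fields and their extensions}
We use freely ramification theory and local class field theory as in \cite{Se68}. Let $G=\Gal(\tilde F|F)$, with inertia subgroup $I$, wild inertia subgroup $P$, and upper ramification subgroups $G^u$. By Iwasawa \cite{Iw}, $G=P\rtimes\Theta$, where $\Theta$ is the profinite group generated by a Frobenius element $\sigma$ and a generator $\tau$ of tame inertia, with the relation $\sigma\tau\sigma^{-1}=\tau^q$. For $F_f$ one replaces $\sigma$ by $\sigma^f$. If $K|F$ is tame of ramification index $m$, then $G_K^{mu}=G^u$ for $u>0$.

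All homomorphisms and cocycles are continuous. The {\it break\/} of one of them is the supremum of the $u>0$ such that it is non-trivial on $G^u$, and is $0$ if there is no such $u$. For $H\subset\Sym_n$, let $\ind H$ be $n$ minus the number of orbits of $H$. The Swan conductor of $\rho:G\to\Sym_n$ is
$$c(\rho)=\int_0^\infty\ind\rho(G^u)\,du.\eqno(1)$$

\stm{Lemma 2}{Let $\mathcal N(\Gamma)$ be the normaliser of $\Gamma$ in $\Sym_n$. Then $N_\Gamma(c)$ is $n/|\mathcal N(\Gamma)|$ times the number of surjections $\rho:G\to\Gamma$ such that $\rho(I)$ is transitive and $c(\rho)=c$.}

Each $E$ of degree $n$ is the fixed field of the stabiliser of $1$ for exactly $(n-1)!$ transitive $\rho:G\to\Sym_n$, and $\Gamma$ has $n!/|\mathcal N(\Gamma)|$ conjugates. The extension is totally ramified precisely when $\rho(I)$ is transitive. In that case $c(E)=c(\rho)$, since the discriminant is the Artin conductor of the permutation representation.\fin

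We shall need the first case of Deligne's theorem on close local fields \cite{De}.

\stm{Theorem 3 (Deligne)}{The group $G/G^1$, with its filtration by the images of $I$ and of the $G^u$, depends up to isomorphism only on the residue field $k$.}

Next come two computations of conductors. In characteristic $p$, formulae of this kind go back to Abrashkin \cite{Ab} and Imai \cite{Im}; see also \cite{GS26}, and \cite{Mo} for quartic $2$-adic fields. We prove what we need.

Let $K=k\ser t$. Put $\deg=-v_K$ and $\theta=-t\,d/dt$, and extend both to separable extensions of $K$. Put $\wp(x)=x^p-x$. Call $x\in K$ {\it reduced\/} if it is a finite sum $\sum x_at^{-a}$ over integers $a>0$ prime to $p$. The $a$ with $x_a\ne0$ are its {\it exponents}. We write $x\cdot y=\sum_ix_iy_i$ for $g$-tuples.

\stm{Lemma 4}{Let $x_1,\dots,x_g,y_1,\dots,y_g,z\in K$ be reduced, with $g\ge1$. Suppose that the $x_i$ and $y_i$ have degree $\le N$, and that the $y_i$ are non-zero of distinct degrees. Let $\wp(Y_i)=y_i$ and $\wp(Z)=x\cdot Y+z$, and put $L=K(Y_1,\dots,Y_g)$, $E=L(Z)$, $\eta=\theta z-x\cdot\theta y$. If $\deg\eta>(2-p^{-g})N$, then $E|K$ is totally ramified of degree $p^{g+1}$, and
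$$c(E|K)=c(L|K)+(p-1)p^g\deg\eta.$$}

The extension $L|K$ is totally ramified of degree $p^g$, and
$$c(L|K)=\sum_{0\ne\lambda\in\F_p^g}\deg(\lambda\cdot y)\le(p^g-1)N.\eqno(2)$$
Put $w=x\cdot Y+z$. As $\theta Y_i=-\theta y_i$, we have $\theta w=\theta x\cdot Y+\eta$. The first term has degree at most $N+N/p\le(2-p^{-g})N$, so $\deg\theta w=\deg\eta$. If $s$ is a uniformiser of $L$, then $(s/t)\,dt/ds$ has valuation $c(L|K)$ in $L$. Hence $s\,dw/ds$ has a pole of order $\delta=p^g\deg\eta-c(L|K)$.

By (2), the number $p^{-g}\delta$ exceeds both $N$ and $\deg\eta-N$, so it exceeds half of $\max(\deg\eta,2N)$. This maximum bounds $\deg z=\deg\theta z$, and therefore it bounds $\deg w$. So $w$ has a pole of order $<2\delta$ in $L=k\ser s$. Write $w=w_1+w_0^p$, where $w_1$ collects the powers of $s$ prime to $p$. Then $w_1$ has a pole of order $\delta$, which is prime to $p$, and $w_0$ has a pole of order $<2\delta/p\le\delta$. Since $w\equiv w_1+w_0$ modulo $\wp(L)$, the extension $E|L$ is ramified with break $\delta$. Finally $c(E|K)=(p-1)\delta+p\,c(L|K)$.\fin

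Let $D=\Sym_2\wr\Sym_2\subset\Sym_4$ be the dihedral group. Let $x,y:D\to\F_2$ be the signature and the action on the two pairs. The kernel of $(x,y)$ is the centre of $D$, and the $4$-cycles are the elements with $x=y=1$.

We recall some facts about a finite extension $K$ of $\Q_2$; see \cite{Da10}. Put $U^i_K=1+\pp_K^i$ for $i>0$, and $U_K^0=K^\times$. For an integer $a\in[0,2e_K]$, the quadratic characters of break $\le a$ correspond by Kummer theory to the classes of $U_K^{2e_K-a}$. The cup product is the Hilbert symbol. The orthogonal complement of the group of characters of break $\le a$ is the group of those of break $<2e_K-a$ if $a<2e_K$, and is trivial if $a=2e_K$.

\stm{Lemma 5}{Let $K$ be a local field of residual characteristic $2$, and let $x,y:G_K\to\F_2$ be ramified characters, of breaks $a,b$. The pair $(x,y)$ lifts to a homomorphism $G_K\to D$ if and only if $x\cup y=0$. The least break of a lift is then $\min(a+b,\frac12(a+b)+e_K)$.}

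Let $L|K$ be the quadratic extension defined by $y$. Up to conjugation, the lifts are induced from the characters $w:G_L\to\F_2$ with $\Cor w=x$. The image of a lift contains a $4$-cycle, so each of its non-trivial normal subgroups contains the centre of $D$. The centre acts by $-1$ in the two-dimensional representation induced from $(-1)^w$. Hence twice the break of the lift is the Swan conductor $b+s$ of that representation, where $s$ is the break of $w$. We must show that the least $s$ is $\min(2a+b,a+2e_K)$.

In characteristic $2$ the cup product vanishes. The characters of break $\le s$ are the Artin--Schreier classes of $\pp_L^{-s}$, and $\Cor$ is the trace. The trace of $\pp_L^{-s}$ is $\pp_K^{\lfloor(b+1-s)/2\rfloor}$, which meets the class of $x$ precisely when $s\ge2a+b$.

In characteristic $0$, $\Cor$ is the norm on Kummer classes, and $x$ is a norm precisely when $x\cup y=0$. We have $N(U_L^j)=U_K^{\lceil\varphi(j)\rceil}\cap N(L^\times)$, with $\varphi(j)=\min(j,(j+b)/2)$ \cite[V, \S3]{Se68}. As squares are norms, the largest $j$ for which $N(U_L^j)$ meets the class of $x$ is given by $\varphi(j)=2e_K-a$. Then $s=4e_K-j$ has the required value.\fin

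\sect{5. Filtered galoisian modules}
By a {\it module\/} we mean a finite $\F_p[G]$-module on which $P$ acts trivially. Let $\pi$ be a uniformiser of $F$. For $u=i/j$ with $p\nmid j$, let $\zeta^u\in\bar k^\times$ be the reduction of $(\tau(\pi^{1/j})/\pi^{1/j})^i$. The map $u\mapsto\zeta^u$ is an isomorphism $\Z_{(p)}/\Z\to\bar k^\times$. Let $d_u(M)$ be the multiplicity of $\zeta^u$ as an eigenvalue of $\tau$ on a module $M$.

Let $\Lambda$ be the set of rational numbers $u$, with numerator and denominator prime to $p$, such that $0<u<pe/(p-1)$. Let ${}_p\mu$ be the module of $p$-th roots of $1$. For real $u>0$, put
$$h_u(M)=\begin{cases}q^{d_u(M)}&\text{if }u\in\Lambda,\\ |\Hom_G({}_p\mu,M)|&\text{if }u=pe/(p-1)<+\infty,\\ 1&\text{otherwise.}\end{cases}$$
In characteristic $p$, every class in $\Z_{(p)}/\Z$ has $p-1$ representatives in $\Lambda\cap J$, for any half-open interval $J\subset\,]0,+\infty[$ of length $p$. So in that case
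$$h_{u+p}(M)=h_u(M),\qquad\prod_{u\in J}h_u(M)=q^{(p-1)\dim M}.\eqno(3)$$

The next proposition is a form of the structure theorems of \cite[\S6]{Da12}, \cite{DDM} and \cite{Da16} which is adapted to counting.

\stm{Proposition 6}{For every module $M$ there is a decomposition $\Hom_G(P,M)=\bigoplus_{u>0}D_u(M)$, which induces a decomposition $\bigoplus_uD_u(M')$ of $\Hom_G(P,M')$ for each submodule $M'$, such that $|D_u(M')|=h_u(M')$ and
$$\phi(G^u)=\sum_{u'\ge u}\phi_{u'}(P)\qquad\text{for }\phi=\textstyle\sum\phi_{u'},\quad\phi_{u'}\in D_{u'}(M).$$}

Choose a finite tame galoisian $K|F$ such that $G_K$ acts trivially on $M$, and also on ${}_p\mu$ in characteristic $0$. Let $m$ be its ramification index, $l$ its residue field, and $\bar U^i$ the image of $1+\pp_K^i$ in $K^\times/K^{\times p}$. Since $G_K=P\rtimes(\Theta\cap G_K)$, every $\phi\in\Hom_G(P,M)$ extends to a homomorphism $G_K\to M$. Reciprocity therefore identifies $\Hom_G(P,M)$ with $\Hom_G(\bar U^1,M)$, and $\phi(G^u)$ with $\phi(\bar U^{\lceil mu\rceil})$.

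The module $\bar U^i/\bar U^{i+1}$ is $\pp_K^i/\pp_K^{i+1}$ if $i/m\in\Lambda$. If $i/m=pe/(p-1)$, then $\bar U^{i+1}$ is trivial, and $\bar U^i$ is the line defining the unramified extension of degree $p$, which is isomorphic to ${}_p\mu$. All other quotients are trivial.

For $u=i/m\in\Lambda$, the trace identifies $\Hom(\pp_K^i/\pp_K^{i+1},M')$ with $(\pp_K^{-i}/\pp_K^{1-i})\otimes_{\F_p}M'$, for any $\F_p[\Gal(K|F)]$-module $M'$. This is an $l$-space with a semilinear action. Its $\tau$-invariants have $l$-dimension $d_u(M')$, so its $G$-invariants have $k$-dimension $d_u(M')$ by Hilbert's Theorem 90. Both steps are exact in $M'$, so $\pp_K^i/\pp_K^{i+1}$ is projective. Consequently $\bar U^{i+1}$ has a stable supplement $C_i$ in $\bar U^i$ for every $i\ge1$, and $\bar U^j=\prod_{i\ge j}C_i$. Take $D_u(M')=\Hom_G(C_{mu},M')$ when $mu$ is an integer. For other $u$ take $D_u(M')=0$, noting that then $h_u(M')=1$.\fin

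The decomposition $G=P\rtimes\Theta$ also gives
$$Z^1(G,M)=Z^1(\Theta,M)\times\Hom_G(P,M),\quad H^1(G,M)=H^1(\Theta,M)\times\Hom_G(P,M).\eqno(4)$$
Here $H^1(\Theta,M)=M^\tau/(\sigma-1)M^\tau$ has order $|M^G|$, and hence $Z^1(\Theta,M)$ has order $|M|$.

\sect{6. The mass formula for elementary abelian wild inertia}
Let $\Gamma\subset\Sym_n$ be transitive. Let $\Phi^{\rm el}_\Gamma$ be the part of $\Phi_\Gamma$ coming from the $\rho$ of lemma~2 for which $\rho(P)$ is elementary abelian, possibly trivial.

Such a $\rho$ determines a homomorphism $\psi=\rho|_\Theta$, that is, a pair of elements of $\Gamma$ satisfying Iwasawa's relation. It also determines a chain
$$A_1\supsetneq\dots\supsetneq A_r\supsetneq A_{r+1}=\{1\}\qquad(r\ge0)$$
of normal elementary abelian $p$-subgroups of $\Gamma$, and numbers $0=u_0<u_1<\dots<u_r$, such that $\rho(G^u)=A_i$ for $u_{i-1}<u\le u_i$ and $\rho(G^u)=\{1\}$ for $u>u_r$. The pair $(\psi,A_\bullet)$ is {\it admissible}, in the sense that $A_1\psi(\Theta)=\Gamma$ and $A_1\langle\psi(\tau)\rangle$ is transitive. By (1), $c(\rho)=\sum_i(u_i-u_{i-1})\ind A_i$.

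Conversely, fix an admissible pair and the $u_i$. Through $\psi$, the group $A_1$ is a module, and its submodules are the normal subgroups of $\Gamma$ contained in it. To give $\rho$ is to give $\phi=\rho|_P\in\Hom_G(P,A_1)$. By prop.~6, the conditions on $\phi$ bear on its components separately. For $u_{i-1}<u<u_i$, the component $\phi_u$ is any element of $D_u(A_i)$. The component $\phi_{u_i}$ must satisfy $\phi_{u_i}(P)A_{i+1}=A_i$. The components beyond $u_r$ vanish. The $\phi_{u_i}$ are counted by inversion, with the M\"obius function $\mu$ of the lattice of normal subgroups of $\Gamma$. With lemma~2 we obtain the first assertion below.

\stm{Theorem 7}{For every $F$, every $n$ and every transitive $\Gamma\subset\Sym_n$,
$$\Phi_\Gamma^{\rm el}(T)=\frac n{|\mathcal N(\Gamma)|}\sum_{(\psi,A_\bullet)}\ \sum_{0<u_1<\dots<u_r}\ \prod_{i=1}^rW_i,$$
where $(\psi,A_\bullet)$ runs through the admissible pairs, and
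$$W_i=T^{(u_i-u_{i-1})\ind A_i}\Bigg(\sum_{\substack{A_{i+1}\subset B\subset A_i\\ B\text{ normal in }\Gamma}}\mu(B,A_i)h_{u_i}(B)\Bigg)\prod_{u_{i-1}<u<u_i}h_u(A_i).$$
In characteristic $0$, only finitely many terms are non-zero. In characteristic $p$, one gets a finite formula by keeping only the terms with $u_i-u_{i-1}\le p$ for all $i$, and dividing each $W_i$ by $1-q^{(p-1)\dim A_i}T^{p\ind A_i}$.}

A non-zero term has $h_{u_i}(A_i)>1$ for all $i$. So each $u_i$ lies in $\Lambda\cap|\Gamma|^{-1}\Z$ or equals $pe/(p-1)$, which gives the finiteness. In characteristic $p$, adding $p$ to each of $u_i,\dots,u_r$ multiplies $W_i$ by $q^{(p-1)\dim A_i}T^{p\ind A_i}$ and leaves the other factors unchanged, by (3). It remains to sum $r$ geometric series.\fin

\stm{Corollary 8}{The value $\Phi^{\rm el}_\Gamma(q^{-1})$ is periodically rational. If $p^2\nmid n$, or if $\Gamma$ is primitive, then $\Phi_\Gamma=\Phi^{\rm el}_\Gamma$.}

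When $F$ is replaced by $F_f$, the set $\Lambda$ and the roots of unity $\zeta^u$ do not change. The set of admissible pairs is periodic in $f$, because $\psi(\tau)$ has order prime to $p$. So is the action of $\sigma^f$ on ${}_p\mu$. On each residue class, the finite formula is thus a fixed rational function of $T$ and of the residual cardinality. An abelian group acts regularly on each orbit, so $\dim A_i\le\ind A_i$, and the denominators do not vanish at $T=q^{-1}$.

If $p^\nu$ exactly divides $n$ and $\rho(I)$ is transitive, the orbits of its normal Sylow subgroup $\rho(P)$ have $p^\nu$ elements. For $\nu\le1$, the group $\rho(P)$ therefore embeds in a product of groups of order $p$. If $\Gamma$ is primitive and $\rho(P)\ne\{1\}$, the $p$-torsion of the centre of $\rho(P)$ is normal in $\Gamma$, hence transitive. A transitive abelian group is its own centraliser, so this subgroup is all of $\rho(P)$.\fin

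In this last case $\Gamma=A\rtimes\Gamma_0$, with $A$ an $\F_p$-space of order $n$ and $\Gamma_0\subset\mathrm{GL}(A)$ irreducible. There is only one chain, and each $\Theta\to\Gamma_0$ has $|Z^1(\Theta,A)|=n$ lifts to $\Gamma$. Also $\mathcal N(\Gamma)=A\rtimes\mathcal N_0$, where $\mathcal N_0$ is the normaliser of $\Gamma_0$ in $\mathrm{GL}(A)$. Hence:

\stm{Corollary 9}{For such a primitive group, with $\psi$ running through the surjections $\Theta\to\Gamma_0$,
$$\Phi_\Gamma(T)=\frac n{|\mathcal N_0|}\sum_\psi\sum_{u>0}\ T^{(n-1)u}\,(h_u(A)-1)\prod_{u'<u}h_{u'}(A).$$}

\rem{Examples 10}
For the cyclic group of order $3$ over $\F_3\ser\pi$ we find the contribution $9/20$, as in \cite{Da12}. For $\Sym_4$ over $\Q_2$ we find $\Phi_\Gamma=4T+8T^5$, which accounts for the three known classes of $\Sym_4$-quartics. For $\Sym_4$ over $k\ser\pi$, with $p=2$ and $q\equiv2\pmod3$,
$$\Phi_\Gamma(T)=\frac{4(q-1)(T+qT^5)}{1-q^2T^6},\qquad\M_\Gamma(F)=\frac{4(q^2-q+1)}{q^2+1}.$$

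\sect{7. Dyadic extensions of degree $4m$}
In this section $p=2$ and $m$ is odd.

\stm{Proposition 11}{The contribution of every transitive $\Gamma\subset\Sym_{4m}$ is periodically rational.}

{\it Reduction to cocycles}. By cor.~8, we need only count the $\rho$ for which $\rho(P)$ is a given normal subgroup $H$ of $\Gamma$ which is not elementary abelian. Its orbits are $m$ blocks of four points, on each of which it induces a cyclic or dihedral group containing a $4$-cycle. The squares of these $4$-cycles divide each block into two pairs, and $\Gamma$ respects this division. So we may assume that $\Gamma\subset D\wr\Sym_m$ and $H\subset D^m$.

Let $\rho:G\to D\wr\Sym_m$ be any homomorphism such that $\rho(P)\subset D^m$ and $I$ is transitive on the blocks. The stabiliser of the first block is $G_K$, for a totally ramified $K|F$ of degree $m$. Its action on that block gives two characters $x,y$ of $G_K$. Let $a,b,u$ be the breaks of $x,y,\rho$, all measured in the filtration of $G$. The group $\rho(P)$ induces a $4$-cycle on the first block precisely when $a,b>0$. In that case, as in lemma~5, $\rho(G^{u'})$ has one orbit on each block for $0<u'\le b$, and two for $b<u'\le u$. Hence
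$$c(\rho)=m(b+2u).$$

We now apply M\"obius inversion to the pair $(\rho(G),\rho(P))$. It suffices to treat, for any $\Gamma\subset D\wr\Sym_m$ and any normal subgroup $H\subset D^m$ of $\Gamma$, the sum of $q^{-c(\rho)}$ over the $\rho:G\to\Gamma$ such that $\rho(P)\subset H$, $I$ is transitive on the blocks, and $a,b>0$. Sort these $\rho$ by their reduction modulo $H$. Each reduction is that of some $\psi:\Theta\to\Gamma$, and the homomorphisms with this reduction are the $\rho=\phi\psi$ with $\phi\in Z^1(G,H)$, where $G$ acts through $\psi$ by conjugation. The possible pairs $(\psi(\sigma),\psi(\tau))$ are periodic in $f$, so we may fix one.

{\it Counting the lifts}. Let $R=\F_2^m$ be the centre of $D^m$, so that $D^m/R=R^2$. Put $Z=H\cap R$, and let $V\subset R^2$ be the image of $H$. Since $\tau$ acts as an $m$-cycle, $R$ is semisimple without multiplicities under $\tau$. So each submodule has a unique $\tau$-stable supplement, which is $G$-stable. Thus $R$ and $R^2$ are semisimple modules. By Shapiro's lemma, $H^1(G,V)$ is then a subgroup of $H^1(G,R^2)=H^1(G_K,\F_2)^2$. The pair attached to $\rho=\phi\psi$ is $(x,y)=v_0+v$. Here $v_0=(x_0,y_0)$ is the unramified pair attached to $\psi$, and $v$ is the class of the image $\bar\phi\in Z^1(G,V)$ of $\phi$.

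Put $Q(x,y)=x\cup y$ and $u_0=\min(a+b,\frac12(a+b)+e)$. Let $\bar\phi\in Z^1(G,V)$ have $a,b>0$. We claim that it has a lift in $Z^1(G,H)$ of break $\le u$ if and only if $Q(v_0+v)=0$ and $u\ge u_0$. The conditions are necessary by lemma~5. If they hold, take a lift $G_K\to D$ of break $\le u$ and induce it to $G\to D\wr\Sym_m$. By Shapiro's lemma, a $D^m$-conjugate of the result agrees with $\bar\phi\psi$ modulo $R$. This gives a lift of $\bar\phi$ of break $\le u$ with values in $HR$. But $HR=H\times Z'$ for a stable supplement $Z'$ of $Z$ in $R$, and projecting onto $H$ proves the claim.

When such lifts exist, they form a torsor under the cocycles of break $\le u$ with values in $Z$. By (4), their number is $|Z|\prod_{u'\le u}h_{u'}(Z)$.

For $a,b\in\frac1m\N$, let $W(a,b)\subset H^1(G,V)$ consist of the classes whose two components have breaks $\le a$ and $\le b$. By prop.~6 and (4),
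$$|W(a,b)|=|V^G|\prod_{u'>0}h_{u'}(V_{u'}),\eqno(5)$$
where $V_{u'}\subset V$ is defined by the vanishing of the first component if $u'>a$ and of the second if $u'>b$. Let $w(a,b)$ be the number of $v\in W(a,b)$ with $Q(v_0+v)=0$. Put $a'=a-\frac1m$ and $b'=b-\frac1m$. The number of $\rho$ with given $a,b>0$ and with break $\le u$ is $0$ for $u<u_0$, and for $u\ge u_0$ it is
$$|V/V^G|\,\big(w(a,b)-w(a',b)-w(a,b')+w(a',b')\big)\,|Z|\prod_{u'\le u}h_{u'}(Z).\eqno(6)$$

{\it Characteristic $2$}. Here $Q=0$ and $u_0=a+b$. By (5) and (6), the number of $\rho$ with exact breaks $a,b,u$ is a polynomial in $q$. Fix the sign of $a-b$, and use the coordinates $\min(a,b)$, $|a-b|$, $u-a-b$, which lie in $\frac1m\N$. By (3), adding $2$ to a non-zero coordinate multiplies the number of $\rho$ by a fixed power of $q$. Its exponent is at most $4m$, $2m$, $m$ in the three cases. The same operation increases $c$ by a fixed amount, at least $10m$, $4m$, $4m$ respectively. The sum of the $q^{-c(\rho)}$ is thus a finite sum of products of convergent geometric series, and it is rational in $q$.

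{\it Characteristic $0$}. Only finitely many $(a,b,u)$ occur, in a set independent of $f$. By (5) and (6), it suffices to show that the Gauss sum
$$2w(a,b)-|W(a,b)|=\sum_{v\in W(a,b)}(-1)^{Q(v_0+v)}$$
is periodically rational. The form $Q$ on $H^1(G,R^2)$ is the cup square for the pairing $\beta((r,s),(r',s'))=\sum_ir_is'_i$. Its polar form is the cup product for $\beta+{}^t\beta$, and is non-degenerate. Orthogonality below refers to these two symmetric forms.

Write $R=R_0\oplus R_1$, where $R_0=\F_2$ consists of the constant vectors and $R_1$ of the vectors with sum zero. The decomposition $R^2=R_0^2\oplus R_1^2$ is orthogonal for $\beta$. It splits every submodule, because $R_0^2$ is the space of $\tau$-invariants. Also $v_0\in H^1(G,R_0^2)$. So the Gauss sum is a product of two factors.

For the first factor, $H^1(G,R_0)$ is the group of quadratic characters of $F$, with the Hilbert symbol of $F$. Let $C_a$ be the subgroup of characters of break $\le a$. There are three cases.
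\begin{itemize}
\item If $V\cap R_0^2=0$, the factor is $1$.
\item If $R_0^2\subset V$, it is $|C_a|\,|C_b\cap C_a^\perp|$.
\item If $V\cap R_0^2$ is the line spanned by $(\alpha,\alpha')$, it is the sum of $(-1)^{z\cup\delta}$ over $z\in C$. Here $C$ is one of $C_a$, $C_b$, and $\delta=\alpha'x_0+\alpha y_0+\alpha\alpha'[-1]$, because $z\cup z=z\cup[-1]$. The sum is $|C|$ if $\delta\in C^\perp$ and $0$ otherwise.
\end{itemize}
The break of $\delta$, and whether $\delta=0$, depend only on the parity of $f$. By the facts recalled before lemma~5, the first factor is in all cases a constant times a fixed power of $q$, for each parity.

For the second factor, put $M=R_1^2$ and replace each $V_u$ by $V_u\cap M$. As $M^\tau=0$, we have $h_e(M)=h_{2e}(M)=1$ and $H^1(G,M)=\bigoplus_{u\in\Lambda'}D_u(M)$, where $\Lambda'=\Lambda\setminus\{e\}$. The set $\Lambda'$ is stable under $u\mapsto2e-u$. For a decreasing family of submodules $(M_u)_{u\in\Lambda'}$, put $[M_u]=\bigoplus_uD_u(M_u)$. Then
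$$[M_u]^\perp=[M_{2e-u}^\perp].\eqno(7)$$
Indeed, $D_u(M_u)$ is orthogonal to $D_{u'}(M_{2e-u'}^\perp)$. For $u+u'<2e$ this follows from the breaks, and for $u+u'\ge2e$ from $M_u\subset M_{2e-u'}$. The orders of the two sides of (7) agree, because $d_u(M'^\perp)=d_u(M)-d_{2e-u}(M')$ for every submodule $M'$.

Put $S_u=V_u$ for $u<e$ and $S_u=V_u\cap V_{2e-u}^\perp$ for $u>e$. This family is decreasing, and (7) gives $[V_u]\cap[S_u]^\perp=[S_u]$. In particular $Q$ is additive on $[S_u]$. Let us show that it vanishes on each $D_u(S_u)$. For $u<e$ this follows from the breaks. For $u>e$ the module $S_u$ is isotropic, so $s\mapsto\beta(s,s)$ is a $\tau$-invariant linear form on it, hence zero. There are therefore quadratic forms $\kappa$ on $S_u$ with polar form $\beta$, and they form a torsor under the dual of $S_u$. Since $\tau$ acts with odd order and has no non-zero invariant in this dual, exactly one such $\kappa$ is $\tau$-invariant. By uniqueness it is $G$-invariant. For a cocycle $\phi$ with values in $S_u$, the cup square $\beta(\phi(\gamma),\gamma\phi(\gamma'))$ is then the coboundary of $\kappa\circ\phi$ (cf.~\cite{PR}).

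So $Q$ vanishes on $[S_u]$. The sum of $(-1)^Q$ over a coset of $[S_u]$ in $[V_u]$ is zero unless the coset lies in $[S_u]^\perp$, that is, unless it is $[S_u]$ itself. The second factor is therefore $|[S_u]|=\prod_uq^{d_u(S_u)}$, a fixed power of $q$.\fin

\sect{8. Heisenberg groups over a tame extension}
Suppose now that $p^\nu\notin\{1,p,4\}$, and put $g=\nu-1$. Thus $g\ge1$, and $g\ge2$ if $p=2$. Fix $\X$, and take $A,B,b$ as in lemma~1. Everything we construct before lemma~12 is independent of $F$.

{\it The exponents}. Let $B'$ be the set of non-zero simple elements of $A+B$. It is not empty, since it contains $\max A+\max B$. Put $h=p(1+\max(A\cup B))$, let $M$ be a large multiple of $h$, and put $N=M+4h$. Define
$$\begin{aligned}A^+&=M+h+1+pA,&\qquad B^-&=M-h-1+pB,\\ A^-&=\{M-2h-1\},&B^+&=M+2h+1+pB'.\end{aligned}$$
These four sets are disjoint and lie in $[M-4h,N]$. Their elements are $\equiv\pm1\pmod p$, as indicated by the sign. If $g=1$, put $A_1=A^+\cup A^-$ and $B_1=B^-\cup B^+$. If $g\ge2$, put
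$$(A_1,B_1)=(A^+,B^-),\qquad(A_2,B_2)=(A^-,B^+),$$
and $A_i=\{2ip+1\}$, $B_i=\{2ip+p+1\}$ for $3\le i\le g$. We take $M$ so large that
$$2gp+p+1<M-4h,\qquad 2M>(2-p^{-g})N.\eqno(8)$$
Let $\mathcal E$ be the disjoint union of the $A_i$ and the $B_i$. Its elements are prime to $p$. Their gcd is $1$, because $M-h-1$ and $M-2h-1$ are coprime. Put
$$c_1=\sum_{0\ne\lambda\in\F_p^g}\ \max_{\lambda_i\ne0}\,(\max B_i),\qquad c_0=c_1+2M(p-1)p^g,$$
and note that $c_0>N$.

{\it The tame degree}. Choose $r$ such that $m=p^r-1$ exceeds $2c_0^2p^{r/2}$. Write $\orb a\subset\Z/m\Z$ for the orbit of an integer $a$ under multiplication by $p$, and similarly for sets of integers. For integers $a,a'\in[1,c_0^2]$ prime to $p$,
$$\orb a=\orb{a'}\ \Longrightarrow\ a=a',\qquad 0\notin\orb a,\qquad 0\notin\orb a+\orb{a'}.\eqno(9)$$
Indeed, in a congruence $a\equiv\pm p^ia'\pmod m$ we may assume $0\le i\le r/2$, after exchanging $a$ and $a'$ if necessary. The congruence is then an equality.

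{\it The group}. Let $\Delta=\F_{p^r}^\times$, which has order $m$. Let $R$ be the algebra of functions $\Delta\to\F_p$, on which $\Delta$ acts by translation. For $\Sigma\subset\Z/m\Z$ stable under multiplication by $p$, let $R_\Sigma\subset R$ be the submodule such that $R_\Sigma\otimes\F_{p^r}$ is spanned by the functions $\varepsilon\mapsto\varepsilon^{-a}$, $a\in\Sigma$. The products of elements of $R_\Sigma$ and $R_{\Sigma'}$ span $R_{\Sigma+\Sigma'}$, as one sees by extending scalars. Put $\mathcal C=\bigcup_i(\orb{A_i}+\orb{B_i})$. Let $H$ be the group of matrices
$$[X,Y,Z]=\begin{pmatrix}1&X&Z\\0&1_g&Y\\0&0&1\end{pmatrix},\qquad X_i\in R_{\orb{A_i}},\quad Y_i\in R_{\orb{B_i}},\quad Z\in R_{\mathcal C},\eqno(10)$$
and put $\Gamma=H\rtimes\Delta$.

Let $\Omega$ be the set of column vectors in $\F_p^{g+2}$ with last coordinate $1$. The group $\Gamma$ acts on $\Delta\times\Omega$: the factor $\Delta$ translates the first coordinate, and $H$ acts on $\{\varepsilon\}\times\Omega$ through evaluation at $\varepsilon$. Evaluation maps every non-zero $R_\Sigma$ onto $\F_p$. So $\Gamma$ is a faithful transitive group of degree $n=mp^\nu$.

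The commutator subgroup of $H$ is $R_{\mathcal C}$. By (9), the quotient $\bigoplus_{a\in\mathcal E}R_{\orb a}$ is a sum of non-trivial simple $\Delta$-modules, no two of which are isomorphic. In particular $\Gamma^{\rm ab}=\Delta$. Let $\rho:G\to\Gamma$ be surjective, with reduction $\chi:G\to\Delta$. Since $\Gamma/\rho(I)$ is cyclic, it is a quotient of $\Delta$. It follows that $\rho(I)$ is transitive if and only if $\chi(I)=\Delta$.

{\it The homomorphisms}. Let $F=k\ser\pi$ with $q\equiv1\pmod m$, and fix an embedding $\F_{p^r}\subset k$. A character $\chi:G\to\Delta$ with $\chi(I)=\Delta$ cuts out a field $K=k\ser t$ with $t^m\in F$. There is a unique $j\in(\Z/m\Z)^\times$ such that $\gamma(t)=\chi(\gamma)^jt$ for all $\gamma\in G$. By Kummer theory, each $j$ arises from exactly $m$ characters. Fix $\chi$, and let $K_\Sigma\subset K$ consist of the series $\sum x_at^{-a}$ with $x_a=0$ unless $ja\in\Sigma$.

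\stm{Lemma 12}{There is an $|H|$-to-one map from the set of lifts $\rho:G\to\Gamma$ of $\chi$ onto the set of triples $(x,y,z)$ of reduced elements $x_i\in K_{\orb{A_i}}$, $y_i\in K_{\orb{B_i}}$, $z\in K_{\mathcal C}$, with the following properties.

{\rm(i)} The lift $\rho$ is surjective if and only if, for every $i$ and every $a\in A_i$ (resp.~$a\in B_i$), the element $x_i$ (resp.~$y_i$) has an exponent $a'$ with $ja'\in\orb a$.

{\rm(ii)} If $\rho$ is surjective, the stabiliser of a suitable point has fixed field $E=K(Y,Z)$, where $\wp(Y_i)=y_i$ and $\wp(Z)=x\cdot Y+z$. Moreover $c(\rho)=c(E|K)$, and this number is at least the degree of each $x_i$ and each $y_i$.}

Let $G$ act diagonally on $R\otimes\tilde F$, the algebra of functions $\Delta\to\tilde F$, so that $(\gamma X)(\varepsilon)=\gamma(X(\chi(\gamma)^{-1}\varepsilon))$. The invariants are the functions $\varepsilon\mapsto x(\varepsilon^jt)$ with $x\in K$. We identify them with $K$. The invariants of $R_\Sigma\otimes\tilde F$ are then $K_\Sigma$.

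The map $\wp$ is surjective on $R_\Sigma\otimes\tilde F$, with kernel $R_\Sigma$. Hilbert's Theorem 90 therefore gives $H^1(G,R_\Sigma)=K_\Sigma/\wp(K_\Sigma)$. Suppose that $0\notin\Sigma$, which holds for all the sets in (10) by (9). Then the usual Artin--Schreier reduction takes place inside $K_\Sigma$ and meets no constant term, so each class has a unique reduced representative. Also $R_\Sigma^G=0$. Thus $X\mapsto(\gamma\mapsto\gamma X-X)$ is a bijection from the set of $X\in R_\Sigma\otimes\tilde F$ such that $\wp(X)$ is a reduced element of $K_\Sigma$ onto $Z^1(G,R_\Sigma)$.

For a reduced triple $(x,y,z)$, the equations $\wp(X)=x$, $\wp(Y)=y$, $\wp(Z)=x\cdot Y+z$ have $|H|$ solutions in the spaces (10) tensored with $\tilde F$. They say that raising the entries of $\Xi=[X,Y,Z]$ to the $p$-th power gives $[x,y,z]\,\Xi$. So $\gamma\mapsto\Xi^{-1}\gamma(\Xi)$ is a cocycle with values in $H$, and $\rho(\gamma)=\Xi^{-1}\gamma(\Xi)\chi(\gamma)$ lifts $\chi$.

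Every cocycle arises from exactly one such $\Xi$. Indeed, its image modulo $R_{\mathcal C}$ determines $X$ and $Y$, by the bijection above. Choose $Z_0\in R_{\mathcal C}\otimes\tilde F$ with $\wp(Z_0)=x\cdot Y$. The given cocycle differs from that of $[X,Y,Z_0]$ by a cocycle with values in the central subgroup $R_{\mathcal C}$, and this determines $Z-Z_0$ by the same bijection.

As $H$ is a $p$-group, $\rho$ is surjective precisely when $\rho(G_K)$ maps onto $\bigoplus_aR_{\orb a}$. The image is a $\Delta$-submodule, so it is everything as soon as each of its projections is non-zero. Since $p\nmid m$, a cocycle with values in $R_{\orb a}$ is non-zero on $G_K$ precisely when its class is non-zero. This proves (i).

For (ii), take the point $(1,{}^t(0,\dots,0,1))$. Its stabiliser consists of the $\gamma\in G_K$ which fix the last column of $\Xi(1)$. We have $c(E|F)=c(E|K)$ because $K|F$ is tame and totally ramified. The galoisian closure of $E|K$ is generated by all the entries of $\Xi(1)$, so its break over $K$ is at least $\deg x_i$ and $\deg y_i$. By (1), this break is at most $c(E|K)$.\fin

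\stm{Proposition 13}{There are a rational number $C_0>0$ and an integer $a_0\ge0$ such that, for every $F$ of either characteristic with $q\equiv1\pmod m$,
$$N_\Gamma(c)=0\quad(c<c_0),\qquad N_\Gamma(c_0)=C_0\,q^{a_0}(q-1)^{b+1}|\X(k)|.$$}

A non-trivial normal subgroup of $\Gamma$ has no fixed point, so its $\ind$ is at least $n/2>c_0$. By (1), a surjection $\rho$ with $c(\rho)\le c_0$ therefore has break $<1$. By th.~3 we may assume that $F=k\ser\pi$. Let $\rho$ be such a surjection, with $\chi(I)=\Delta$ and with triple $(x,y,z)$.

We first determine the exponents of $x$ and $y$. They are all $\le c_0$, by lemma~12(ii). So for each $a\in\mathcal E$ the exponent $a'$ of lemma~12(i) is unique, by (9), and there are no other exponents. For $a_1,a_2\in\mathcal E$, both $ja'_1a_2$ and $ja'_2a_1$ lie in $\orb{a_1a_2}$. Hence $a'_1a_2=a'_2a_1$, by (9). The ratio $\kappa=a'/a$ is thus independent of $a$. It is an integer, because $\mathcal E$ has gcd $1$, and it is prime to $p$. The sets of exponents of $x_i$ and $y_i$ are exactly $\kappa A_i$ and $\kappa B_i$.

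Put $s=t^{-\kappa}$. The parts of $x$ and $y$ which belong to $A^+,B^-,A^-,B^+$ can be written
$$x^+=s^{M+h+1}U(s^p),\quad y^-=s^{M-h-1}W(s^p),\quad x^-=\alpha s^{M-2h-1},\quad y^+=s^{M+2h+1}W'(s^p),$$
where $\alpha\in k^\times$ and $U,W,W'$ have supports $A,B,B'$. We have $\theta y^\pm=\pm\kappa y^\pm$.

Consider the terms of $\eta=\theta z-x\cdot\theta y$ whose degree is divisible by $p$ and at least $2\kappa M$. None comes from $\theta z$. None comes from an index $i\ge3$, by (8). When $g=1$, none comes from $x^+\theta y^+$ or $x^-\theta y^-$, because their degrees are $\equiv\pm2\kappa$ modulo $p$ and $p$ is then odd. The sum of these terms is therefore
$$\kappa\,s^{2M}\,(UW-\alpha W')(s^p).\eqno(11)$$
The constant term of $UW-\alpha W'$ is $U(0)W(0)\ne0$, so $\deg\eta\ge2\kappa M$. By (8), lemma~4 applies with $\kappa N$ in place of $N$. With (2), it gives
$$c(\rho)=\kappa c_1+(p-1)p^g\deg\eta\ge\kappa c_0.$$
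Hence $\kappa=1$, $\deg\eta=2M$ and $c(\rho)=c_0$. Since $\kappa=1$, the class $j$ lies in the subgroup $J\subset(\Z/m\Z)^\times$ which preserves $\orb a$ for every $a\in\mathcal E$.

Conversely, let $j\in J$, so that $j\mathcal C=\mathcal C$. Every triple with sets of exponents $A_i,B_i$ and with $\deg\eta=2M$ gives surjections with $c(\rho)=c_0$, by lemmas 4 and 12. Let us count these triples.

The terms of $\eta$ of degree $>2M$ divisible by $p$ vanish precisely when $UW-\alpha W'$ is constant, by (11). This requires $(U,W)$ to be one of the pairs of lemma~1. For such a pair, the support of $UW$ is exactly $B'\cup\{0\}$, because the coefficient of a simple exponent is a product of two non-zero elements. So $\alpha\in k^\times$ is arbitrary, and it determines a $W'$ of support $B'$. The $x_i$ and $y_i$ with $i\ge3$ are arbitrary monomials with prescribed exponents, and contribute a further fixed power of $q-1$. We absorb this power into $b$, here and in the statement.

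The vanishing of the terms of $\eta$ of degree $a>2M$ prime to $p$ determines the coefficient $z_a$. The value so determined is zero unless $a\in A_i+B_i$ for some $i$, so it is compatible with $z\in K_{\mathcal C}$. The remaining coefficients of $z$ are free. Their number $a_0$ is the number of integers in $[1,2M[$ which are prime to $p$ and whose class lies in $\mathcal C$.

Altogether there are $m\,|J|\,|H|\,q^{a_0}(q-1)^{b+1}|\X(k)|$ surjections, and we conclude by lemma~2.\fin

It remains to make the term $c=c_0$ dominate the contribution. Let $\ell$ be a prime not dividing $|\Gamma|$, and let $\Gamma'=\Gamma\times\Z/\ell\Z$ act on the product set, of $n\ell$ points. Suppose that $q\equiv1\pmod{m\ell}$. As the orders of the two factors are coprime, a surjection $G\to\Gamma'$ with transitive inertia consists of one such surjection $\rho$ onto $\Gamma$ and one of the $\ell(\ell-1)$ ramified characters $G\to\Z/\ell\Z$. By (1), its Swan conductor is $\ell\,c(\rho)$. So $\Phi_{\Gamma'}(T)=C_1\Phi_\Gamma(T^\ell)$, with $C_1>0$ independent of $F$. Serre's formula gives
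$$0\le\sum_{c>c_0}N_\Gamma(c)q^{-\ell c}\le n\,q^{-(\ell-1)(c_0+1)}.$$
Therefore
$$\M_{\Gamma'}(F)=C_0C_1\,q^{a_0-\ell c_0}(q-1)^{b+1}\big(|\X(k)|+\epsilon\big),\qquad0\le\epsilon\le\frac n{C_0}\,q^{c_0+1-\ell}.$$
If $\ell$ is large enough, then $\epsilon<1$ for all $q\ge2$. After renaming, we have proved:

\stm{Theorem 14}{Suppose that $p^\nu\notin\{1,p,4\}$, and let $\X$ be a closed subscheme of a split torus over $\F_p$. There exist an integer $m$ prime to $p$, a transitive group $\Gamma$ of degree $mp^\nu$, a rational number $C>0$ and integers $a,b$ such that
$$|\X(k)|=\left\lfloor\frac{\M_\Gamma(F)}{Cq^a(q-1)^b}\right\rfloor$$
for every local field $F$ whose residue field $k$ has characteristic $p$ and cardinality $q\equiv1\pmod m$.}

\sect{9. The degrees in which there is a formula}
Take an ordinary elliptic curve over $\F_p$ in Weierstrass form; one exists for every $p$ \cite{Wa}. Remove the origin and the points where a coordinate vanishes. What is left is a closed subscheme $\X$ of $\mathbf G_m^2$, and
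$$|\X(k)|=q-2\sqrt q\,\cos(\vartheta\log_pq)+O(1),$$
where $\sqrt p\,\exp(\pm i\vartheta)$ are the eigenvalues of Frobenius. Their ratio is not a root of unity, because exactly one of them is a $p$-adic unit. So when $q$ runs through the powers of any fixed power of $p$, the cosine is dense in $[-1,1]$. On the other hand, if $\mathcal R$ is a rational function of a root of $q$, then $(\mathcal R-q)/\sqrt q$ either converges or is unbounded. Hence, over the fields $F_f$,
$$|\X(k)|\ \text{is not, up to }O(1),\text{ periodically a rational function of a root of }q.\eqno(12)$$
Combining this with th.~14, cor.~8 and prop.~11, we obtain the main result.

\stm{Theorem 15}{Let $F$ be any local field with finite residue field of characteristic $p$, and let $\nu\ge0$. The following are equivalent.

{\rm(i)} For every $n$ exactly divisible by $p^\nu$ and every transitive $\Gamma\subset\Sym_n$, the contribution $f\mapsto\M_\Gamma(F_f)$ of $\Gamma$ to Serre's mass formula is periodically rational.

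{\rm(ii)} The number $p^\nu$ is $1$, $p$ or $4$.}

The failure persists if one sums over all homomorphisms. For a finite group $\Gamma'$ acting faithfully on a finite set $\Omega'$, the {\it total mass\/} of Kedlaya \cite{Ke} is $|\Gamma'|^{-1}\sum_\rho q^{-a(\rho)}$. Here $\rho$ runs through all homomorphisms $G\to\Gamma'$, and $a(\rho)$ is the Artin conductor of the permutation representation. For the full symmetric group it is a fixed polynomial in $q^{-1}$, by Bhargava's formula (see \cite{Ke}). So every total mass is bounded as $F$ varies.

\stm{Corollary 16}{For every $F$ there is a permutation group whose total mass over $F_f$ is not periodically a rational function of any root of $q^f$.}

Suppose the contrary, and write $q$ for the residual cardinality of $F_f$. Take the group $\Gamma$ of prop.~13 for the curve $\X$ above. Let it act on the union of $m$ copies of $\Delta\times\Omega$ and one copy of $\Delta$. Let $N_a$ be the number of surjections onto $\Gamma$ whose conductor on this set is $a$. Apply the hypothesis to the subgroups of $\Gamma$, acting on $s$ copies of this set. By M\"obius inversion, $S_s=\sum_aN_aq^{-sa}$ is periodically a rational function of a root of $q$, for every $s\ge1$.

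Call a function of $f$ {\it approximable\/} if, for every $i$, it differs by $O(q^{-i})$ from a function of this last kind. Since $S_1$ is bounded,
$$N_a=q^{sa}\Big(S_s-\sum_{a'<a}N_{a'}q^{-sa'}\Big)+O(q^{a+1-s}).$$
As $s$ is arbitrary, every $N_a$ is approximable, by induction on $a$.

The conductor of $\rho$ on $\Delta$ lies in $[0,m-1]$, and it equals $m-1$ precisely when $\chi(I)=\Delta$. So for $a=m(c_0+n-1)+m-1$, the number $N_a$ is a positive constant times $N_\Gamma(c_0)$. Restricting $f$ to the multiples of a suitable integer, we find that prop.~13 contradicts (12).\fin

\rem{Remark 17}
Up to a power of $q$, the total mass is the stringy point count of the quotient $(\mathbf A^{\Omega'}\times\mathbf A^{\Omega'})/\Gamma'$ \cite{WY,Ya17}. Yasuda \cite[Problem 5.1]{Ya21} asked whether the stringy motive of a linear quotient over an algebraically closed field, when finite, is a rational function of a root of the Lefschetz motive. Cor.~16 shows that the analogous statement for point counts is false, and remains false after any finite extension of the residue field. We have not treated the motivic statement itself.

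\rem{Remark 18}
Th.~15 concerns all degrees with a given $\nu$ at once. The degrees produced in \S8 are very large, and we do not know the least one in which periodic rationality fails. Nor do we decide whether, for a fixed $F$ of characteristic $p$, every $\Phi_\Gamma$ is a rational function of $T$. Th.~7 and the proof of prop.~11 show that it is when $\Gamma$ is primitive or $p^\nu\in\{1,p,4\}$.

\sect{10. Acknowledgements}
The use of a filtered module over a tame extension to count wild extensions is due to Del Corso and Dvornicich \cite{DD}, and its application to the mass formula to Dalawat \cite{Da12}; \S\S5--6 develop their idea. That the ramification of groups of class $2$ is governed by equations over the residue field is taken from \cite{Ab} and \cite{GS25}. The encoding of arbitrary equations by linear incidences goes back to von Staudt and Mn\"ev \cite{Mn}, and th.~14 is an instance of what Vakil \cite{Va} calls Murphy's law.

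\end{document}
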